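\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Conjecture}{Conjecture}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\heff}{h_{\mathrm{eff}}}
\newcommand{\Veff}{V_{\mathrm{eff}}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\diag}{diag}

\title[Nodal sets of thin layers via the Harnack inequality]
{Nodal sets of thin curved layers\\ via the Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Krej\v{c}i\v{r}\'{\i}k and Tu\v{s}ek
that nodal sets of low Dirichlet eigenfunctions in a thin tubular
neighbourhood of a hypersurface reach the boundary.
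After division by the transverse ground state and a change of the transverse
variable, an eigenfunction solves an equation which is elliptic uniformly
in the width. The theorem then follows from the Harnack inequality,
applied near the maximum and the minimum.
The same equation yields the local convergence of nodal sets
at a linear rate.
\end{abstract}
\maketitle

\section{Introduction}
In 1967 Payne~\cite[Conj.~5]{Payne} predicted that the first overtone
of a drum never has a closed nodal line.
The modes of a domain $\Omega\subset\R^d$, $d\geq2$,
are the real solutions of
\begin{equation*}
  -\Delta u=\lambda u \quad\text{in }\Omega\,,
  \qquad u\in\mathcal{H}_0^1(\Omega)\,.
\end{equation*}
We list the eigenvalues $\lambda_1<\lambda_2\leq\lambda_3\leq\dots$
with multiplicities, keeping only those below the essential spectrum,
and write $u_n$ for any eigenfunction belonging to~$\lambda_n$.
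For $n\geq2$, the function $u_n$ is orthogonal to the positive ground state.
It therefore takes both signs and has a non-empty \emph{nodal set}
$\mathcal{N}(u_n):=\{x\in\Omega \,|\, u_n(x)=0\}$.
Payne's prediction is usually put as follows.

\begin{Conjecture}\label{Conj}
The closure of $\mathcal{N}(u_2)$ meets $\partial\Omega$.
\end{Conjecture}

In general this is false, both for bounded domains
\cite{HHN,Fournais,Kennedy} and for unbounded ones~\cite{FK07}.
It was proved for long and thin convex planar domains by Jerison~\cite{Jerison}
and for all smooth convex planar domains by Melas~\cite{Melas}.
Recent preprints treat bounded convex domains in any dimension~\cite{Sun}
and bounded simply connected planar domains~\cite{CLZ}.

Thinness can replace convexity and simple connectedness.
This was shown for tubes about curves by Freitas and
Krej\v{c}i\v{r}\'{\i}k~\cite{FK08},
for fibre bundles over closed manifolds of dimension at most three
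(under non-degeneracy conditions) by Lampart~\cite{Lampart},
and for \emph{thin curved layers} in any dimension by
Krej\v{c}i\v{r}\'{\i}k and Tu\v{s}ek~\cite{KT}.
The proof in~\cite{KT} starts from the norm-resolvent convergence to an
effective operator~$\heff$ on the underlying hypersurface~\cite{KRT}.
It improves the convergence of eigenfunctions, one derivative at a time,
up to a Sobolev space of order greater than~$d/2$.
A barrier is then used to reach the boundary,
and the structure theory of nodal sets to conclude.
Our purpose is to give a proof which needs none of these steps.

\begin{theorem}\label{Thm.main}
Let $\Omega_\eps$ be the layer of half-width~$\eps$ about a connected
orientable $C^3$-hypersurface $\Sigma\subset\R^d$, $d\geq2$,
satisfying \ref{A1} and \ref{A2} below, and let $N\geq2$.
If $\Sigma$ is unbounded, suppose that the Dirichlet Laplacian
in~$\Omega_\eps$ has at least $N$ eigenvalues below its essential spectrum
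for all small~$\eps$, and that one of \ref{A3}, \ref{A4} holds.
Then there is $\eps_0=\eps_0(\Sigma,N)>0$ such that
$$
  \overline{\mathcal{N}(u_n)}\cap\partial\Omega_\eps\neq\emptyset
  \qquad\text{for all } \eps\leq\eps_0 \text{ and } n\in\{2,\dots,N\}.
$$
In fact, $\overline{\mathcal{N}(u_n)}$ meets both faces of the layer.
\end{theorem}

This is \cite[Thm.~1.1]{KT}, with $C^3$ in place of $C^l$,
$l>\lfloor 3d/2\rfloor+4$, and with no bound on the Laplacians
of the curvatures. We also recover the finer result
\cite[Thm.~4.2]{KT} on the \emph{local convergence} of nodal sets,
with the same rate; see Theorem~\ref{Thm.sign}.

The alternative in the unbounded case requires a comment,
because it is absent from the wording of \cite[Thm.~1.1]{KT}.
Hypothesis~\ref{A4} says that $\heff$ itself has $N$ eigenvalues
below its essential spectrum. It is used tacitly in~\cite{KT},
where the proof starts from isolated eigenvalues of the limit operator
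(see Section~3.1 there).
Thus Theorem~\ref{Thm.main} contains every case proved in that paper.
Hypothesis~\ref{A3} is a uniformity condition on~$\partial\Sigma$,
automatic for complete hypersurfaces with empty or compact boundary.
Under it we obtain the statement as worded in~\cite{KT},
even for eigenvalues which merge with the essential spectrum as $\eps\to0$.
If $\Sigma$ is unbounded and both hypotheses fail,
neither argument applies, and we make no claim.

The idea is the following.
Dividing by the transverse ground state $\cos(\pi s/2\eps)$
removes both the divergent part of the eigenvalue and the Dirichlet
condition on the faces, at the price of the weight $\cos^2(\pi s/2\eps)$.
This weight is the volume density of a small three-dimensional hemisphere.
A hemisphere is bi-Lipschitz to a cube, and reflected cubes tile~$\R^3$.
The quotient thus solves an equation on $\Sigma\times\R^3$
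which is uniformly elliptic, with constants independent of~$\eps$.
By the Harnack inequality, it is almost constant on a normal segment
where it nearly attains its supremum or infimum.
Hence $u_n$ is positive on one whole normal segment and negative on another,
which implies the theorem.

The paper is organised as follows.
Section~\ref{Sec.pre} contains the hypotheses, the division by the ground state,
and the textbook elliptic estimates that we quote.
The equation on $\Sigma\times\R^3$ is derived in Section~\ref{Sec.unfold}.
In Section~\ref{Sec.boundary} we prove Theorem~\ref{Thm.main}
under~\ref{A3}, and so for all compact hypersurfaces,
without any reference to~$\heff$.
Section~\ref{Sec.conv} deals with the convergence of nodal sets,
which also gives the theorem under~\ref{A4}.

The separate devices have well-known precedents.
The removal of the Jacobian is standard for quantum waveguides \cite{DE,KRT}.
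That one should control eigenfunctions relative to the distance from the faces
is taken from \cite{FK08,KT}.
Division by a ground state is classical, cf.~\cite{DS}.
Its closest use known to us is by Chao and Saloff-Coste~\cite{CS},
who obtain width-independent Poincar\'e inequalities and heat kernel bounds
in thin spherical shells.
Trading a weight for extra dimensions is the principle of axially symmetric
potential theory~\cite{Weinstein}, and repeated reflection of a narrow
Neumann gap was used by Bao, Li and Yin~\cite{BLY}.

\section{Notation and preliminary results}\label{Sec.pre}
Throughout, $\eps$ is small and $n\leq N$.
The letter~$C$ stands for positive constants independent of~$\eps$.

\subsection{Geometry of the layer}
Let $\Sigma$ be a connected $C^3$-hypersurface with unit normal field~$\nu$,
induced metric~$g$, Weingarten map~$L$
and principal curvatures $\kappa_1,\dots,\kappa_{d-1}$.
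It may have a boundary~$\partial\Sigma$,
which we do not count as a part of~$\Sigma$. We put
$$
  I:=(-\eps,\eps)\,,\qquad
  \mathscr{L}(x,s):=x+s\,\nu(x)\,,\qquad
  \Omega_\eps:=\mathscr{L}(\Sigma\times I)\,.
$$
On $\Sigma\times I$, the symbol $\nabla$ refers to~$x$ and a prime to~$s$.
As in~\cite{KT}, we assume that
\begin{gather}
  \kappa_j\in L^\infty(\Sigma)
  \text{ and $\mathscr{L}$ is injective for small $\eps$},
  \tag*{$\langle A1\rangle$}\label{A1}\\
  |\nabla\kappa_j|_g\in L^\infty(\Sigma).
  \tag*{$\langle A2\rangle$}\label{A2}
\end{gather}
Then $\mathscr{L}$ is a diffeomorphism onto~$\Omega_\eps$,
and the two \emph{faces} $\{x\pm\eps\nu(x)\,|\,x\in\Sigma\}$
lie in~$\partial\Omega_\eps$.
The Euclidean metric and volume element become
$G+\dd s^2$ and $\mathrm{e}^{2J}\,\dd\Sigma\,\dd s$, where
$$
  G:=g\big((1-sL)\,\cdot\,,(1-sL)\,\cdot\,\big)\,,\qquad
  J:=\frac12\sum_j\ln(1-s\kappa_j)\,.
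$$

The uniformity condition mentioned in the introduction reads:
\begin{equation}\tag*{$\langle A3\rangle$}\label{A3}
\parbox{0.84\textwidth}{There are $r\in(0,1]$ and $\Lambda\geq1$ such that
every point of~$\Sigma$ is the origin of a chart of $\Sigma\cup\partial\Sigma$
in which $\Lambda^{-1}\leq(g_{ij})\leq\Lambda$, and whose range is
the intersection of $\{|x|<r\}$ with a closed half-space.}
\end{equation}
The half-space may contain the whole ball.
Under~\ref{A1}, this condition holds whenever $\Sigma\cup\partial\Sigma$
is complete and $\partial\Sigma$ is empty or compact and of class~$C^1$.
Indeed, near $\partial\Sigma$ one uses translates of finitely many charts.
Elsewhere, since $\nu$ turns at a bounded rate, $\Sigma$ is locally a graph
of slope at most one over a ball of fixed radius in each tangent space.

\subsection{Dirichlet Laplacian}
Set
$$
  \chi(s):=\cos\frac{\pi s}{2\eps}\,,\qquad
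  E:=\Big(\frac{\pi}{2\eps}\Big)^2,\qquad
  \dd m:=\eps^{-1}\chi^2\,\dd\Sigma\,\dd s\,.
$$
Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and norm of
$L^2(\Sigma\times I,\dd m)$. On functions of~$x$ alone they agree with those
of $L^2(\Sigma)$, because $\int_I\chi^2=\eps$.
Let $\mathcal{D}$ be the space of Lipschitz functions with compact support
in $\Sigma\times\overline{I}$; these need not vanish at $s=\pm\eps$.
Let $\mathcal{V}$ be its completion in the norm given by
$\|v\|_1^2:=\|\nabla v\|^2+\|v'\|^2+\|v\|^2$.

We use the unitary, sign-preserving substitution
\begin{equation}\label{subst}
  u\circ\mathscr{L}=\mathrm{e}^{-J}w\,,\qquad w=\eps^{-1/2}\chi\,v\,.
\end{equation}
The functions $u$ corresponding to $v\in\mathcal{D}$ lie in
$\mathcal{H}_0^1(\Omega_\eps)$ and include $C_0^\infty(\Omega_\eps)$.
They satisfy
$\mathrm{e}^{2J}|\nabla u|^2\circ\mathscr{L}
=|\nabla w-w\nabla J|_G^2+(w'-wJ')^2$.
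With $V:=J''+J'^2$, integration by parts gives
\begin{equation}\label{parts}
  \int_I(w'-wJ')^2=\int_I(w'^2+Vw^2)\,,\qquad
  \int_I(w'^2-Ew^2)=\eps^{-1}\!\int_I\chi^2v'^2\,.
\end{equation}
Therefore $\int_{\Omega_\eps}(|\nabla u|^2-Eu^2)=a(v,v)$, where
$$
  a(v,\varphi):=\int\Big(
  \langle\nabla v-v\nabla J,\nabla\varphi-\varphi\nabla J\rangle_G
  +v'\varphi'+Vv\varphi\Big)\,\dd m\,.
$$
The function
$\Veff:=V(\cdot,0)=-\frac12\sum_j\kappa_j^2+\frac14(\sum_j\kappa_j)^2$
is bounded by~\ref{A1}, and \ref{A1}, \ref{A2} imply
\begin{equation}\label{small}
  |G^{-1}-g^{-1}|_g+|\nabla J|_g+|V-\Veff|\leq C\eps\,.
\end{equation}
Hence $a(v,v)+C\|v\|^2$ is comparable with $\|v\|_1^2$,
and \eqref{subst} identifies $\mathcal{H}_0^1(\Omega_\eps)$ with~$\mathcal{V}$.
The eigenfunction $u_n$ becomes a function $v_n\in\mathcal{V}$,
continuous in $\Sigma\times I$, such that
\begin{equation}\label{ev}
  a(v_n,\varphi)=\mu_n\,(v_n,\varphi)\quad\text{for all }\varphi\in\mathcal{V}\,,
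  \qquad \mu_n:=\lambda_n-E\,.
\end{equation}
Moreover, $|\mu_n|\leq C$. The lower bound follows from $V\geq-C$.
The upper one follows from the minimax principle, with a fixed
$N$-dimensional subspace of $C_0^1(\Sigma)$ as the trial space.

\subsection{Effective Hamiltonian}\label{Sec.eff}
In Section~\ref{Sec.conv} we shall use the operator
$\heff:=-\Delta_g+\Veff$ in $L^2(\Sigma)$,
with form domain $\mathcal{H}_0^1(\Sigma)\subset\mathcal{V}$,
and the hypothesis
\begin{equation}\tag*{$\langle A4\rangle$}\label{A4}
  \text{$\heff$ has at least $N$ eigenvalues below its essential spectrum.}
\end{equation}
We denote them by $\sigma_1<\sigma_2\leq\dots\leq\sigma_N$.
This hypothesis holds for every bounded~$\Sigma$,
since $\mathcal{V}\simeq\mathcal{H}_0^1(\Omega_\eps)$
is then compactly embedded in~$L^2$.

\subsection{Elliptic estimates}
We quote the standard local estimates of De Giorgi and Moser for an operator
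\begin{equation}\label{P}
  Pz:=-\divg(A\nabla z-zb)-b\cdot\nabla z+cz
\end{equation}
in $\R^k$, $k\geq3$, with bounded measurable coefficients
and a uniformly positive symmetric matrix~$A$.
The balls $B_R$, $B_{2R}$, $B_{4R}$ are concentric.

\begin{theorem}[{\cite[Thms.~8.17, 8.18, 8.25, 8.26]{GT}}]\label{Thm.GT}
Let $D$ be the intersection of $B_{4R}$ with an open half-space containing
the centre, and let $T:=\partial D\cap B_{4R}$, which may be empty.
Let $z\in\mathcal{H}^1(D)$ be a weak solution of $Pz=\divg F+f$, and put
$\eta:=R\|F\|_\infty+R^2\|f\|_\infty$.
\begin{enumerate}
\item[(i)] If $z=0$ on $T$, then
  $\sup_{D\cap B_R}|z|\leq C\big(R^{-k/2}\|z\|_{L^2(D)}+\eta\big)$.
\item[(ii)] If $z\geq0$ and $T$ is empty, then
  $\sup_{B_R}z\leq C\big(\inf_{B_R}z+\eta\big)$.
\item[(iii)] If $z\geq0$, $z=1$ on $T$, and $T$ meets $B_R$, then
  $1\leq C\big(\inf_{D\cap B_R}z+\eta\big)$.
\end{enumerate}
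Here $C$ depends only on~$k$, on the upper and lower bounds for~$A$,
and on an upper bound for $R\|b\|_\infty+R^2\|c\|_\infty$.
\end{theorem}

Part~(ii) is the Harnack inequality.
Part~(iii) is the case $p=1$ of \cite[Thm.~8.26]{GT},
which bounds the mean over~$B_{2R}$ of $\min\{z,1\}$,
extended by~$1$ outside~$D$, by the right-hand side;
note that $B_{2R}\setminus D$ contains a half-ball of radius~$R$.

\section{Unfolding of the cross-section}\label{Sec.unfold}
Put $\ell:=2\eps/\pi$ and let $S^2_+$ be a closed half of the unit sphere
in~$\R^3$. The points
$$
  \ell\,\big(\xi\cos(s/\ell),\,\sin(s/\ell)\big)\in\R^4\,,
  \qquad s\in\overline{I}\,,\quad \xi\in S^2_+\,,
$$
form a three-dimensional hemisphere~$S$ of radius~$\ell$.
Its metric is $\dd s^2+\ell^2\chi^2\,\dd\xi^2$
and its volume element is $\ell^2\chi^2\,\dd s\,\dd\xi$.

A hemisphere is bi-Lipschitz to a ball by stereographic projection,
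and a ball to a cube by radial stretching.
By scaling, there is a bi-Lipschitz map~$\Phi$ of $[0,\eps]^3$ onto~$S$
whose constants do not depend on~$\eps$.
We extend $\Phi$ to~$\R^3$ so that it is even and $2\eps$-periodic
in each variable. It then maps every cube~$Q$ of the lattice $\eps\Z^3$
onto~$S$, with the same constants.
Let $s(y)$ be the $s$-coordinate of~$\Phi(y)$.
This is a Lipschitz function on~$\R^3$ which takes all values
in~$\overline{I}$ on every lattice cube,
hence on every ball of radius~$2\eps$.
For a function $v$ on $\Sigma\times I$ we define
$$
  \tilde v(x,y):=v(x,s(y))\,,\qquad (x,y)\in\Sigma\times\R^3\,.
$$

Let $U\subset\R^{d-1}$ be a coordinate patch of~$\Sigma$ in which
$\Lambda^{-1}\leq(g_{ij})\leq\Lambda$.
The constants below depend on~$U$ only through~$\Lambda$.
For $v\in\mathcal{D}$, the function $\tilde v$ is Lipschitz,
and the change of variables $\Phi|_Q$ gives
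$$
  \|\tilde v\|_{L^2(U\times Q)}^2\leq C\eps^3\|v\|^2\,,\qquad
  \|\tilde v\|_{\mathcal{H}^1(U\times Q)}^2\leq C\eps^3\|v\|_1^2\,.
$$
A unit ball $B\subset\R^3$ meets at most $C\eps^{-3}$ cubes.
By density, every $v\in\mathcal{V}$ thus satisfies
\begin{equation}\label{L2}
  \tilde v\in\mathcal{H}^1(U\times B)\,,\qquad
  \|\tilde v\|_{L^2(U\times B)}\leq C\|v\|\,,
\end{equation}
and, in a boundary chart, $\tilde v$ has zero trace on $\partial\Sigma\times B$.

\begin{lemma}\label{Lem.unfold}
There is an operator $P$ of the form~\eqref{P} in $U\times\R^3$, with
\begin{equation}\label{coef}
  C^{-1}\leq A\leq C\,,\qquad |b|\leq C\eps\,,\qquad |c|\leq C\,,
\end{equation}
such that $P\tilde v_n=0$. More generally, suppose that $v\in\mathcal{V}$ and
\begin{equation}\label{inhom}
  a(v,\varphi)-\mu_n(v,\varphi)=\int(X\cdot\nabla\varphi+Y\varphi)\,\dd m
\end{equation}
for all $\varphi\in\mathcal{D}$ supported in $U\times\overline{I}$,
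where $|X|+|Y|\leq M$.
Then $P\tilde v=\divg F+f$ with $|F|+|f|\leq CM$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the pull-back of the metric of~$S$ by~$\Phi$.
It is a measurable matrix function on~$\R^3$ with $C^{-1}\leq\gamma\leq C$.
Put $\omega:=(\det g\,\det\gamma)^{1/2}$ and
\begin{gather*}
  A:=\omega\diag(G^{-1},\gamma^{-1})\,,\qquad
  b:=\omega\,(G^{-1}\nabla J,\,0)\,,\\
  c:=\omega\,(|\nabla J|_G^2+V-\mu_n)\,,\qquad
  F:=-\omega\,(X,0)\,,\qquad f:=\omega Y\,,
\end{gather*}
everything being evaluated at $(x,s(y))$.
The bounds~\eqref{coef} follow from~\eqref{small} and $|\mu_n|\leq C$.

Let $\zeta\in C_0^\infty(U\times\R^3)$ and let $Q$ be a lattice cube.
By means of $\Phi|_Q$, we regard the restriction of~$\zeta$ to $U\times Q$
as a Lipschitz function $\varphi_\xi(x,s)$ on $U\times S$.
For each fixed~$\xi$ we have $\varphi_\xi\in\mathcal{D}$.
Since $v$ does not depend on~$\xi$, the scalar product of the gradients
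of these two functions along~$S$ is $v'\varphi_\xi'$.
The volume element of $U\times S$ is $\eps\ell^2\,\dd m\,\dd\xi$.
Changing variables and using~\eqref{inhom}, we get
\begin{align*}
  \int_{U\times Q}\big((A\nabla\tilde v-\tilde vb)\cdot\nabla\zeta
  &-\zeta\,b\cdot\nabla\tilde v+c\,\tilde v\zeta\big)\\
  &=\eps\ell^2\int_{S^2_+}
  \big(a(v,\varphi_\xi)-\mu_n(v,\varphi_\xi)\big)\,\dd\xi\\
  &=\int_{U\times Q}(f\zeta-F\cdot\nabla\zeta)\,,
\end{align*}
where $\nabla$ is the full gradient in $(x,y)$.
Summation over the cubes gives the weak form of $P\tilde v=\divg F+f$.
For $v=v_n$ we may take $X=0$ and $Y=0$, by~\eqref{ev}.
\end{proof}

Note that $\tilde v_n$ is continuous wherever $s(y)\in I$,
so essential bounds on it hold pointwise there.

\section{Nodal sets and the boundary}\label{Sec.boundary}
It is enough to find two normal segments on which $u_n$ has opposite signs.

\begin{lemma}\label{Lem.path}
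Suppose that there are $x_\pm\in\Sigma$ such that
$v_n(x_+,s)>0>v_n(x_-,s)$ for all $s\in I$.
Then $\overline{\mathcal{N}(u_n)}$ meets both faces of~$\Omega_\eps$.
\end{lemma}

\begin{proof}
Join $x_+$ to $x_-$ by a path $\Gamma\subset\Sigma$.
For every $s\in I$ there is $x_s\in\Gamma$ with $v_n(x_s,s)=0$,
that is, $x_s+s\,\nu(x_s)\in\mathcal{N}(u_n)$.
Let $s\to\pm\eps$ and use the compactness of~$\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.main} under~\ref{A3}]
Apply Theorem~\ref{Thm.GT}(i), with $R=r/4$, to the equation $P\tilde v_n=0$
in the charts provided by~\ref{A3}.
In view of~\eqref{L2}, it shows that $v_n$ is bounded on $\Sigma\times I$.
Since $v_n$ takes both signs, we may multiply it by a positive constant
so that $\sup v_n=1$.

Choose a point $(x_+,y_+)$ with $s(y_+)\in I$ and
$\tilde v_n(x_+,y_+)>1-\eps^2$.
We work in the chart centred at~$x_+$,
with balls centred at $(x_+,y_+)$, and assume $32\eps\leq r$.
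The function $z:=1-\tilde v_n$ is non-negative,
equals~$1$ on $\partial\Sigma\times\R^3$, and solves
$$
  Pz=P1=\divg b+c\,.
$$
For every $R\leq8\eps$, the infimum of~$z$ over $D\cap B_R$ is at most~$\eps^2$,
and $\eta\leq C\eps^2$ by~\eqref{coef}.

If $\partial\Sigma\times\R^3$ met $B_{8\eps}$,
then Theorem~\ref{Thm.GT}(iii) with $R=8\eps$ would give $1\leq C\eps^2$,
which is false for small~$\eps$.
Hence Theorem~\ref{Thm.GT}(ii) applies with $R=2\eps$,
and $z\leq C\eps^2$ in~$B_{2\eps}$.
As $s(y)$ takes all values in~$I$ for $|y-y_+|<2\eps$, we conclude that
$$
  v_n(x_+,s)\geq1-C\eps^2>0\qquad\text{for all } s\in I\,.
$$
The same argument applied to $-v_n$ provides~$x_-$,
and Lemma~\ref{Lem.path} finishes the proof.
\end{proof}

\section{Local convergence of nodal sets}\label{Sec.conv}
In this section we assume \ref{A1}, \ref{A2} and~\ref{A4}.
No condition is imposed on~$\partial\Sigma$.
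We normalise $\|v_n\|=1$, so that $\|v_n\|_1\leq C$ by~\eqref{ev}.

\subsection{$L^2$-convergence}
This step is known from~\cite{KRT}, but a direct argument is short.
Let $a_0$ be the form obtained from~$a$ by replacing $G$, $\nabla J$, $V$
with $g$, $0$, $\Veff$. By~\eqref{small},
\begin{equation}\label{forms}
  |a(v,\varphi)-a_0(v,\varphi)|\leq C\eps\,\|v\|_1\|\varphi\|_1\,,\qquad
  \|v\|_1^2\leq a_0(v,v)+C\|v\|^2\,.
\end{equation}
By~\eqref{parts}, in terms of~$w$ the form $a_0$ corresponds to
$\heff\otimes1+1\otimes(-\partial_s^2-E)$ with Dirichlet conditions.
The transverse operator has eigenvalues $0,3E,8E,\dots$.
So, for small~$\eps$, the first $N$ minimax values of~$a_0$ are
$\sigma_1,\dots,\sigma_N$.
The minimax principle with~\eqref{forms}, and the transverse gap, give
\begin{equation}\label{gap}
  |\mu_n-\sigma_n|\leq C\eps\,,\qquad
  \|v_n-\bar v\|\leq(3E)^{-1/2}\|v_n'\|\leq C\eps\,,
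\end{equation}
where $\bar v:=\eps^{-1}\int_Iv_n\chi^2\,\dd s\in\mathcal{H}_0^1(\Sigma)$.

Let $q$ be the component of~$\bar v$ orthogonal to $\ker(\heff-\sigma_n)$.
Since $\sigma_n$ is isolated, the equation $(\heff-\sigma_n)\varphi=q$
has a solution with $\|\varphi\|_1\leq C\|q\|$.
As $\varphi$ does not depend on~$s$,
\eqref{ev}, \eqref{forms} and~\eqref{gap} yield
\begin{align*}
  \|q\|^2=(\bar v,q)&=a_0(v_n,\varphi)-\sigma_n(v_n,\varphi)\\
  &=(a_0-a)(v_n,\varphi)+(\mu_n-\sigma_n)(v_n,\varphi)\leq C\eps\|q\|\,.
\end{align*}
Normalising $\bar v-q$, we obtain a function $\phi_n$ such that
\begin{equation}\label{L2conv}
  \heff\phi_n=\sigma_n\phi_n\,,\qquad \|\phi_n\|=1\,,\qquad
  \|v_n-\phi_n\|\leq C\eps\,.
\end{equation}
From now on $\phi_n$ is any function with these properties.
It may depend on~$\eps$, but it lies on the unit sphere of a fixed
finite-dimensional eigenspace, which is contained in $C^2(\Sigma)$
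by interior regularity.
Its $C^2$-norm on a compact set is therefore bounded independently of~$\eps$.

\subsection{Uniform convergence}
For $\varphi\in\mathcal{D}$, testing the equation for~$\phi_n$
with $\varphi(\cdot,s)$ and integrating in~$s$ gives
$a_0(\phi_n,\varphi)=\sigma_n(\phi_n,\varphi)$.
Hence $v:=v_n-\phi_n$ satisfies
$$
  a(v,\varphi)-\mu_n(v,\varphi)
  =(a_0-a)(\phi_n,\varphi)+(\mu_n-\sigma_n)(\phi_n,\varphi)\,.
$$
By \eqref{small} and~\eqref{gap}, this is~\eqref{inhom} with
$|X|+|Y|\leq C\eps\,(|\phi_n|+|\nabla\phi_n|)$.
Cover a compact set $K\subset\Sigma$ by finitely many relatively compact
coordinate patches. In each of them, Lemma~\ref{Lem.unfold},
Theorem~\ref{Thm.GT}(i) with a fixed small radius, and~\eqref{L2} apply.
They give $\sup_{K\times I}|v|\leq C_K(\|v\|+\eps)$.
Together with~\eqref{L2conv}, this proves

\begin{theorem}\label{Thm.unif}
Assume \ref{A1}, \ref{A2} and~\ref{A4}.
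For every compact $K\subset\Sigma$ there is a constant $C_K$ such that,
for all small~$\eps$,
$$
  \sup_{(x,s)\in K\times I}|v_n(x,s)-\phi_n(x)|\leq C_K\,\eps\,.
$$
In particular, if $x\in K$ and $|\phi_n(x)|>C_K\eps$,
then $u_n$ has the sign of $\phi_n(x)$
on the whole normal segment through~$x$.
\end{theorem}

\subsection{Change of sign}
Let $x\in K$ be a zero of~$\phi_n$ with $|\nabla\phi_n(x)|_g\geq\alpha>0$.
Denote by $\tau_\delta(x)$ the geodesic segment of half-length~$\delta$
centred at~$x$ and normal to $\mathcal{N}(\phi_n)$.
There is $\delta_0=\delta_0(K,\alpha)>0$ such that, for $\delta\leq\delta_0$,
this segment lies in a fixed compact set $K'\subset\Sigma$ and,
by Taylor's formula, $\phi_n\geq\alpha\delta/2$ at one of its ends
and $\phi_n\leq-\alpha\delta/2$ at the other.
With $\beta:=\alpha/(2C_{K'})$, Theorem~\ref{Thm.unif} yields

\begin{theorem}\label{Thm.sign}
Assume \ref{A1}, \ref{A2} and~\ref{A4}.
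Given a compact $K\subset\Sigma$ and $\alpha>0$,
there are $\delta_0,\beta>0$ with the following property.
If $\delta\leq\delta_0$ and $\eps<\beta\delta$, then
$u_n(\mathscr{L}(\cdot,s))$ changes sign on $\tau_\delta(x)$
for every $s\in I$ and every $x\in K\cap\mathcal{N}(\phi_n)$
with $|\nabla\phi_n(x)|_g\geq\alpha$.
\end{theorem}

On a compact piece of $\mathcal{N}(\phi_n)$ without critical points,
$|\nabla\phi_n|_g$ has a positive lower bound,
and the segments $\tau_\delta(x)$ make up the tubular neighbourhood
of that piece. Thus Theorem~\ref{Thm.sign} contains \cite[Thm.~4.2]{KT}.

\begin{proof}[Proof of Theorem~\ref{Thm.main} under~\ref{A4}]
Since $\Sigma$ is connected, $\sigma_1$ is simple
and has a positive eigenfunction.
For $n\geq2$, every normalised $\phi\in\ker(\heff-\sigma_n)$
is orthogonal to it and so takes both signs.
These functions~$\phi$ form a compact subset of a finite-dimensional space.
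Hence there are a finite set $K\subset\Sigma$ and $\theta>0$
such that $\max_K\phi\geq\theta$ and $\min_K\phi\leq-\theta$ for all of them.
Once $C_K\eps<\theta$, Theorem~\ref{Thm.unif} provides the two points
required by Lemma~\ref{Lem.path}.
\end{proof}

Since \ref{A4} holds for every bounded~$\Sigma$ (Section~\ref{Sec.eff}),
Theorem~\ref{Thm.main} is now proved in all cases.

\end{document}
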